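\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lrangle}[1]{\langle #1\rangle}
\newcommand{\term}[1]{\textbf{#1}}
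\newcommand{\proofstep}[1]{\textit{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Trace control on the entire mesh]{Piecewise affine approximation of BV functions with trace control on the entire mesh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kristensen and Rindler approximated BV functions area-strictly by countably piecewise affine Sobolev functions, with a small trace error outside an exceptional part of the mesh. We remove the exceptional part. Our mesh consists of simplices and finitely many rectangles, it is locally finite and has no hanging nodes, and the approximation is continuous. With cells of aspect ratio of order $M$ the total trace error is of order $|D^su|(\Omega)/M$, and this rate is optimal. The rectangles cannot be dispensed with: for $u\in\mathrm{SBV}$ the least asymptotic trace error on fine simplicial meshes in $\R^d$ is exactly $\frac{d-1}{2}|D^ju|(\Omega)$. We also show that every BV function is a strict limit of its own Lagrange interpolants on shape-regular, quasi-uniform triangulations.

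\medskip
\noindent\textsc{MSC (2020):} 41A15 (primary); 26B30, 49J45, 65N50.

\noindent\textsc{Keywords:} Bounded variation, piecewise affine approximation, trace, anisotropic mesh, Lagrange interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Functions of bounded variation are the natural unknowns in variational problems with linear growth and in free-discontinuity problems; see~\cite{AFP}, to which we refer for the standard facts about them. When such a function $u$ is replaced by a piecewise affine Sobolev function $v$, one wants the energies of $u$ and $v$ to be close. Since surface terms and cell-by-cell modifications involve traces, one also wants $v$ to be close to $u$ on the boundaries of the cells. Smoothing and interpolating meets the first demand. The second is delicate, because refining a mesh increases the area on which the error is measured.

Let $d\ge2$ and let $\Omega\subset\R^d$ be bounded and open. A \term{mesh} is a countable family $\Rcal$ of compact convex $d$-dimensional polytopes, its \term{cells}, whose interiors are disjoint subsets of $\Omega$ covering almost all of $\Omega$. The \term{aspect ratio} of a cell is its diameter divided by its inradius. We study the \term{trace error}
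\begin{equation}\label{eq:E}
 \Ecal(u,v;\Rcal):=\sum_{R\in\Rcal}\int_{\partial R}|u-v|\dd\Hcal^{d-1},
\end{equation}
where traces on $\partial R$ are taken from inside $R$.

Kristensen and Rindler~\cite[Theorem~1]{KR} proved that on a Lipschitz domain every BV function $u$ is area-strictly close to some $v\in\Wrm^{1,1}$ which has the same boundary values and is affine on the cells of a mesh of rectangles and simplices. In their theorem the sum~\eqref{eq:E} is small after one discards a family of bad cells, whose union is small for a prescribed finite measure. No trace estimate is given on the bad cells, the mesh may accumulate inside $\Omega$, and $v$ may be discontinuous. Other density results for BV and SBV, such as~\cite{CT,AD,DFP} and the more recent~\cite{CFI,BI}, allow the approximations to jump, and concern norms and energies rather than~\eqref{eq:E}.

Our main result removes all three restrictions and quantifies the shape of the cells.

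\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be bounded and open, $u\in\BV(\Omega;\R^m)$, $M\in\N$ and $\eps>0$. There are a mesh $\Rcal$, consisting of simplices and finitely many (rotated) rectangles, and a continuous $v\in\Wrm^{1,1}(\Omega;\R^m)$ such that:
\begin{itemize}
\item[(i)] $\Rcal$ is locally finite in $\Omega$, $\bigcup\Rcal=\Omega$, and cutting each rectangle into $d!$ simplices gives a triangulation of $\Omega$. Every $R\in\Rcal$ has diameter less than $\eps$, aspect ratio at most $C(d)M$, and $|Du|(\partial R)=0$.
\item[(ii)] $v$ is affine on every cell.
\item[(iii)] $\|u-v\|_{\Lrm^1(\Omega)}+|\lrangle{Du}(\Omega)-\lrangle{Dv}(\Omega)|<\eps$.
\item[(iv)] $\displaystyle\sum_{R\in\Rcal}\int_{\partial R}|u-v|\dd\Hcal^{d-1}<\frac{d-1}{M}\,|D^su|(\Omega)+\eps$.
\item[(v)] $u-v$ is a limit in the $\BV$-norm of functions with compact support in $\Omega$. In particular, $u$ and $v$ have the same trace on $\partial\Omega$ if $\Omega$ is Lipschitz.
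\end{itemize}
If $\Omega$ is a Lipschitz polyhedron, then \textup{(ii)--(iv)} can also be achieved with a finite mesh of simplices and rectangles, of diameter less than $\eps$ and aspect ratio at most $C(\Omega)M$, which the same cutting turns into a triangulation of $\overline\Omega$.
\end{theorem}

For large $M$ the trace error over the \emph{entire} mesh is thus as small as we please. On a finite mesh one cannot in general match the boundary values, but then (iv) includes the error on $\partial\Omega$. If pyramids are admitted as cells, the mesh can be made face-to-face; see Remark~\ref{rem:face}.

As for notation, $Du=\nabla u\,\Lcal^d+D^su$ is the Lebesgue decomposition, $D^su=D^ju+D^cu$ is the splitting into jump and Cantor parts, and
\[
 \lrangle{Du}(A):=\int_A\sqrt{1+|\nabla u|^2}\dd x+|D^su|(A).
\]
All norms on vectors and matrices are Euclidean. A sequence $v_k\to u$ in $\Lrm^1$ converges \term{strictly} if $|Dv_k|(\Omega)\to|Du|(\Omega)$, and \term{area-strictly} if $\lrangle{Dv_k}(\Omega)\to\lrangle{Du}(\Omega)$. By the triangle inequality and lower semicontinuity, both hold if
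\begin{equation}\label{eq:strong}
 v_k\to u\text{ in }\Lrm^1,\qquad v_k\in\Wrm^{1,1},\qquad
 \limsup_{k\to\infty}\int_\Omega|\nabla v_k-\nabla u|\dd x\le|D^su|(\Omega).
\end{equation}

One would like to have Theorem~\ref{thm:main} with cells of bounded aspect ratio, or with simplices alone. Neither is possible, and we can measure the failure. Call a sequence $(\Rcal_k,v_k)$ \term{admissible} for $u$ if the $\Rcal_k$ are meshes with $\sup_{R\in\Rcal_k}\diam R\to0$, each $v_k\in\Wrm^{1,1}(\Omega;\R^m)$ is affine on the cells of $\Rcal_k$, and $v_k\to u$ strictly. First, the rate $1/M$ in (iv) is optimal for every function with $D^ju\neq0$.

\begin{theorem}\label{thm:aspect}
Let $(\Rcal_k,v_k)$ be admissible for $u\in\BV(\Omega;\R^m)$, and let all cells have aspect ratio at most $M$. Then
\[
 \liminf_{k\to\infty}\Ecal(u,v_k;\Rcal_k)\ge\frac{1}{8dM}\,|D^ju|(\Omega).
\]
\end{theorem}

For simplices, however thin, we find the sharp constant. Let $S(u)$ be the infimum of $\liminf_k\Ecal(u,v_k;\Rcal_k)$ over all admissible sequences whose cells are simplices.

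\begin{theorem}\label{thm:simplex}
For every $u\in\BV(\Omega;\R^m)$,
\[
 \frac{d-1}{2}\,|D^ju|(\Omega)\le S(u)\le\frac{d-1}{2}\,|D^su|(\Omega).
\]
In particular, $S(u)=\frac{d-1}{2}|D^ju|(\Omega)$ if $D^cu=0$. The upper bound can be achieved with triangulations of $\Omega$ and functions $v_k$ that converge area-strictly and satisfy \textup{(v)} of Theorem~\ref{thm:main}.
\end{theorem}

We do not determine the contribution of the Cantor part. Section~\ref{sec:cantor} shows that it cannot be read off from the blow-up profiles of $u$: it may be positive, and yet vanish after a change of variables that is $\Crm^1$-close to the identity.

If traces are disregarded, then well-shaped simplices suffice, and one can even interpolate $u$ itself. Van Schaftingen~\cite[Section~3.2]{VS} obtained Lagrange interpolants with $|Dv|(\R^d)\le C|Du|(\R^d)$. He pointed to $|Dv|(\R^d)\le|Du|(\R^d)+\eps$ as the better result, and showed that translates and dilates of a fixed triangulation do not give it. The next theorem implies this inequality.

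\begin{theorem}\label{thm:lagrange}
Let $u\in\BV(\R^d;\R^m)$ and $\eps>0$. For every sufficiently small $h>0$ there is a triangulation of $\R^d$, with diameters at most $C(d)h$ and inradii at least $h/C(d)$, whose vertices are Lebesgue points of $u$ and for which the Lagrange interpolant $v$ of $u$ satisfies
\[
 \|u-v\|_{\Lrm^1(\R^d)}<\eps,\qquad\int_{\R^d}|\nabla v-\nabla u|\dd x<|D^su|(\R^d)+\eps.
\]
\end{theorem}

Several ingredients are borrowed. Interpolating a one-dimensional profile on thin rectangles, oriented by Alberti's rank-one theorem~\cite{Alb}, is the idea of~\cite{KR}. Averaging over translations of a grid is used in~\cite{VS}. Shape-regular triangulations with prescribed local orientations were built by Ambrosio, Brena and Conti~\cite{ABC} from Delaunay triangulations; Lemma~\ref{lem:insert} is a variant of their result. The lower bounds start with the blow-up method of Fonseca and M\"uller~\cite{FM}. The sharp constant comes from a choice of layers (Lemma~\ref{lem:1d}) and an integral identity on simplices (Lemma~\ref{lem:identity}).

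We close the introduction with an elementary form of the obstruction for simplices, which needs no assumption on their size. Let $\psi_C$ be the ternary Cantor function, extended by constants to $\R$.

\begin{proposition}\label{prop:easy}
Suppose that $u\in\BV(\Omega)$ takes only the values $0$ and $1$, or that $d=2$ and $u(x)=\psi_C(x_1)$. If $\Rcal$ is a mesh of simplices and $v\in\Wrm^{1,1}(\Omega)$ is affine on its cells, then $|Dv|(\Omega)\le C(d)\,\Ecal(u,v;\Rcal)$.
\end{proposition}

\begin{proof}
Let $\tau\in\Rcal$, and choose distinct vertices at which $v|_\tau$ is maximal and minimal. All but two facets contain both of them, and those two share a third vertex. Hence all facets $F$ but at most one satisfy $\osc_Fv\ge\frac12\osc_\tau v$. These facets carry at least half the area of $\partial\tau$, so the divergence theorem gives
\[
 \int_\tau|\nabla v|\dd x\le\tfrac12\Hcal^{d-1}(\partial\tau)\osc_\tau v\le2\sum_F\Hcal^{d-1}(F)\osc_Fv.
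\]
The trace of $u$ equals a constant $c$ on at least $1/18$ of each facet $F$. In the second case this holds because $\psi_C$ is constant outside $[0,1]$ and on the middle third of every triadic interval in $[0,1]$. On the other hand, mapping $F$ to a reference simplex shows that $\{|v-c|<t\osc_Fv\}$ occupies a fraction at most $C(d)t$ of $F$. Thus $\Hcal^{d-1}(F)\osc_Fv\le C(d)\int_F|u-v|\dd\Hcal^{d-1}$, and we sum over $F$ and $\tau$.
\end{proof}

\section{Oriented triangulations and proof of Theorem~\ref{thm:lagrange}}

We write $|A|$ for the Lebesgue measure of a subset of $\R^d$, $\R^{d-1}$ or $\R$. Unless indicated otherwise, constants $C$ depend only on $d$ and $m$, and only on $d$ when they describe the geometry of a mesh. We often use the translation estimate
\begin{equation}\label{eq:transl}
 \int_Z|w(z+\xi)-w(z)|\dd z\le|Dw\,\xi|(U),
\end{equation}
valid for $w\in\BV(U;\R^m)$ when the open set $U$ contains $Z+[0,1]\xi$. We begin by finding the directions to which the mesh has to be adapted.

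\begin{lemma}\label{lem:local}
Let $\Omega\subset\R^d$ be any open set, $u\in\BV(\Omega;\R^m)$ and $\eta>0$. There are finitely many open balls $U_i$ with disjoint closures in $\Omega$, matrices $A_i$ and unit vectors $b_i\in\R^m$, $n_i\in\R^d$ such that, with
\[
 w_i(x):=u(x)-A_ix,\qquad V_i:=|Dw_i|(U_i),\qquad T_i:=\bigl|Dw_i-b_i\otimes n_i\,|Dw_i|\bigr|(U_i),
\]
we have
\begin{equation}\label{eq:local}
 |Du|\Bigl(\Omega\setminus\bigcup_iU_i\Bigr)+\sum_i\int_{U_i}|\nabla u-A_i|\dd x+\sum_iT_i<\eta.
\end{equation}
Consequently $\sum_iV_i\le|D^su|(\Omega)+\eta$, and $|Dw_i\,\xi|(U_i)\le|\xi|T_i$ for $\xi\perp n_i$.
\end{lemma}

\begin{proof}
By shrinking $\Omega$ we may assume that it is bounded. Alberti's theorem~\cite{Alb} states that $P:=\mathrm{d}D^su/\mathrm{d}|D^su|$ has rank one $|D^su|$-almost everywhere. Choose Borel representatives such that $P$ is a rank-one matrix of norm one everywhere and $\nabla u=0$ $|D^su|$-almost everywhere. Put $\lambda:=\Lcal^d+|D^su|$ and let $\eta'>0$. For $\lambda$-almost every $x_0$, all small balls $U$ centred at $x_0$ satisfy
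\[
 \int_U\bigl(|\nabla u-\nabla u(x_0)|+|P-P(x_0)|\bigr)\dd\lambda\le\eta'\lambda(U).
\]
For $w(x):=u(x)-\nabla u(x_0)x$ this gives $\bigl|Dw-P(x_0)|Dw|\bigr|(U)\le2\eta'\lambda(U)$. By the Vitali--Besicovitch theorem, finitely many such balls with $\lambda(\partial U)=0$ and disjoint closures cover $\Omega$ up to $|Du|$-measure $\eta'$. Now take $\eta'$ small.
\end{proof}

Let $X$ be an open set or the closure of a Lipschitz polyhedron. A \term{triangulation} of $X$ is a family of $d$-simplices, locally finite in $X$ and with union $X$, any two of which are disjoint or meet in a common face. The \term{Kuhn triangulation} $\Kcal$ of $\R^d$ is obtained by cutting $[0,1]^d$ along the hyperplanes $\{x_i=x_j\}$ into $d!$ simplices and translating by $\Z^d$. Each of its simplices has an edge parallel to each coordinate axis. Rescaling the coordinates cell by cell gives the Kuhn triangulation of any rectangular tensor grid.

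A \term{stratification} of $X$ is a locally finite partition into relatively open bounded convex polytopes, the strata, such that the relative boundary of each stratum is a finite union of strata. It yields a triangulation by \term{coning}, as follows. We treat the strata in order of increasing dimension. A stratum is kept if it is a simplex and all its proper open faces are strata that have been kept. Otherwise it is divided into its centre (the mean of its vertices) and the open cones from the centre over the open simplices into which its boundary has already been divided. The resulting partition into open simplices is closed under taking faces, so it defines a triangulation.

Shapes will be controlled by the following observation. A $d$-simplex $\tau$ with vertices in a lattice of covolume $c$ has volume at least $c/d!$, and therefore
\begin{equation}\label{eq:lattice}
 \operatorname{inradius}(\tau)=\frac{d\,|\tau|}{\Hcal^{d-1}(\partial\tau)}\ge\frac{c}{C(\diam\tau)^{d-1}}.
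\end{equation}

\begin{lemma}\label{lem:whitney}
Let $\Omega$ be bounded and open, and let $h$ be an integer power of $2$. There is a triangulation of $\Omega$ with rational vertices and aspect ratios at most $C$, all of whose simplices satisfy
\[
 C^{-1}\min\{h,\dist(\tau,\partial\Omega)\}\le\diam\tau\le\min\{\sqrt d\,h,\tfrac1{10}\dist(\tau,\partial\Omega)\}.
\]
\end{lemma}

\begin{proof}
Call a closed dyadic cube $q\subset\Omega$ a Whitney cube if it is maximal among those of side at most $h$ with $\dist(q,\partial\Omega)\ge10\diam q$. These cubes form a locally finite, non-overlapping cover of $\Omega$. If $q$ has side less than $h$, then all its points are within $22\diam q$ of $\partial\Omega$. Hence the sides of touching cubes differ by a factor of at most $2$.

For $x\in\Omega$ take a smallest Whitney cube containing $x$, and let $c(x)$ be its open face containing $x$. Suppose that $x'\in c(x)$ lay in a smaller Whitney cube. The parent of that cube would contain $c(x)$ and be a union of smaller Whitney cubes, one of which would contain $x$. This is impossible, so $c(x')=c(x)$. The open faces of each dyadic generation partition $\R^d$, and these partitions are nested. It follows that the sets $c(x)$ form a stratification. After coning, the simplices in a Whitney cube of side $l$ have vertices in $\frac l4\Z^d$, and~\eqref{eq:lattice} applies.
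\end{proof}

The next lemma inserts a rotated grid into a given triangulation.

\begin{lemma}\label{lem:insert}
Let $\Tcal_0$ be a triangulation of $X$, and let $U$ be a ball whose $20\sqrt d\,h$-neighbourhood $U'$ lies in $X$. Assume that the simplices meeting $U'$ have diameter at most $\sqrt d\,h$ and inradius at least $h/\kappa$. Let $\Kcal'$ be a congruent copy of $h\Kcal$. Then there is a triangulation $\Tcal$ of $X$ containing all simplices of $\Kcal'$ that meet $U$, such that the simplices of $\Tcal\setminus\Tcal_0$ lie in $U'$ and have diameter at most $2\sqrt d\,h$ and inradius at least $h/C(d,\kappa)$. Every vertex of $\Tcal$ is a vertex of $\Tcal_0$ or $\Kcal'$, or lies in $h\mathbb{Q}^d$.
\end{lemma}

\begin{proof}
We may take $h=1$. Let $K$ be the union of the simplices of $\Kcal'$ that meet the $4\sqrt d$-neighbourhood of $U$. Move to a nearest point of $N^{-1}\Z^d$ every vertex of $\Kcal'$ at distance more than $\sqrt d$ from $U$, and every vertex of $\Tcal_0$ at distance less than $10\sqrt d$ from $U$. If the integer $N=N(d,\kappa)$ is large, the two piecewise affine displacements have supremum norm and Lipschitz constant at most $1/10$; the second has compact support in $U'$. Adding the identity gives bi-Lipschitz maps of $\R^d$, so we obtain new triangulations. We keep the names $\Kcal'$, $\Tcal_0$, $K$ for the deformed objects. The simplices of $\Kcal'$ that met $U$ have not moved and lie in $\operatorname{int}K$.

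Let $K^*$ be the union of the simplices of $\Tcal_0$ that meet $K$. All simplices of $\Tcal_0$ meeting $K^*$, and all simplices of $\Kcal'$ not contained in $\operatorname{int}K$, now have their vertices in $N^{-1}\Z^d$. Partition $X$ into
\begin{itemize}
\item[(a)] the open faces of $\Kcal'$ in $\operatorname{int}K$;
\item[(b)] the non-empty intersections of an open face of $\Tcal_0$ in $K^*$ with an open face of $\Kcal'$ outside $\operatorname{int}K$;
\item[(c)] the open faces of $\Tcal_0$ outside $K^*$.
\end{itemize}
Here faces of all dimensions $0,\dots,d$ are included. The boundary of a set of type (b) consists of sets of type (b). That of a set of type (a) consists of sets of types (a) and (b), because $\partial K\subset K^*$. The closure of a set of type (c) misses $K$, so its boundary consists of sets of types (b) and (c). We thus have a stratification, and we define $\Tcal$ by coning.

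The simplices of $\Kcal'$ in $\operatorname{int}K$ and those of $\Tcal_0$ disjoint from $K^*$ are kept. Every other $d$-dimensional stratum, and every stratum in its boundary, is an open simplex of diameter at most $2\sqrt d$ with vertices in $N^{-1}\Z^d$, or an intersection of two such simplices. Up to lattice translations there are only finitely many such sets, and they have rational vertices. Their centres therefore lie in $N_1^{-1}\Z^d$ for some $N_1=N_1(d,N)$, and~\eqref{eq:lattice} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lagrange}]
Apply Lemma~\ref{lem:local} in $\R^d$ and choose rotations $O_i$ with $O_ie_1=n_i$. For small $h$, use Lemma~\ref{lem:insert} to insert $hO_i\Kcal$ into $h\Kcal$ around each $U_i$. Call the result $\Tcal$. Put $\rho:=\sqrt h$ and $\rho':=\rho+2\sqrt d\,h$. For almost every $z\in B_\rho:=B(0,\rho)$ the vertices of $\Tcal+z$ are Lebesgue points of $u$; let $v_z$ be the corresponding interpolant.

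Let $w$ be $u$ or one of the $w_i$, and let $x,x'\in\tau\in\Tcal$. By~\eqref{eq:transl},
\begin{equation}\label{eq:avg}
 |\tau|\fint_{B_\rho}|w(x+z)-w(x'+z)|\dd z\le\int_\tau\frac{|Dw\,(x-x')|(B(\xi,\rho'))}{|B_\rho|}\dd\xi.
\end{equation}
To sum such terms we use that, for a positive measure $\mu$ and a Borel set $Y$,
\[
 \int_Y\frac{\mu(B(\xi,\rho'))}{|B_\rho|}\dd\xi\le(\rho'/\rho)^d\mu(Y+B_{\rho'}).
\]
Let $\Tcal_i$ consist of the simplices with $\tau+B_{\rho'}\subset U_i$. On such a $\tau+z$, each of the vectors $(\nabla v_z-A_i)O_ie_k$ is a difference quotient of $w_i$ along an edge parallel to $O_ie_k$. Hence
\[
 \fint_{B_\rho}\sum_{\tau\in\Tcal_i}\int_{\tau+z}|\nabla v_z-A_i|\dd x\dd z\le(\rho'/\rho)^d\bigl(V_i+(d-1)T_i\bigr).
\]
Let $Y$ be the union of the remaining simplices. The set $Y+B_{\rho'}$ lies within distance $3\rho'$ of the closed set $\R^d\setminus\bigcup U_i$, so its $|Du|$-measure is less than $\eta$ for small $h$. On any simplex, $|\nabla v_z|$ is at most $C$ times the sum of the moduli of the difference quotients along the edges. Thus the mean of $\int_{Y+z}(|\nabla v_z|+|\nabla u|)\dd x$ is at most $C\eta$. Finally, taking $x'$ to be a vertex in~\eqref{eq:avg} shows that the mean of $\|u-v_z\|_{\Lrm^1}$ is at most $Ch|Du|(\R^d)$. Altogether,
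\[
 \limsup_{h\to0}\fint_{B_\rho}\Bigl(h^{-1/2}\|u-v_z\|_{\Lrm^1}+\int_{\R^d}|\nabla v_z-\nabla u|\dd x\Bigr)\dd z\le|D^su|(\R^d)+C\eta.
\]
Choose $\eta$ with $C\eta<\eps$ and then, for small $h$, a point $z$ at which the integrand does not exceed its mean.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first describe the approximation on a reference block. Write $x=(s,y)\in\R\times\R^{d-1}$. Fix a finite family $\Pcal$ of partitions of $[0,1]$ into finitely many intervals, and an integer $L\ge3$. Put
\[
 B_0:=[1,L-1]^d,\qquad B:=[0,L]^d,\qquad B^+:=(-1,L+1)^d.
\]
A \term{layering} $\Lambda$ is a partition of $[1,L-1]$ obtained by dividing each interval $[k,k+1]$ according to some member of $\Pcal$. It divides $B_0$ into the rectangles $I\times q$, where $I\in\Lambda$ and $q$ is a unit lattice cube in $[1,L-1]^{d-1}$.

Stratify $B$ by the open faces of the Kuhn triangulation of this grid in $B_0$, the open faces of $\Kcal$ in $\partial B$, and the open faces of unit lattice cubes in $\operatorname{int}B\setminus B_0$. Coning gives a triangulation $\Tcal_\Lambda$ of $B$ and changes nothing in $B_0$ or on $\partial B$. Up to translation, its restriction to a unit cube is one of finitely many configurations, which depend only on $\Pcal$ and $d$. Constants $C_\Pcal$ below are independent of $L$.

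For $w\in\BV(B^+;\R^m)$ let $\psi\in\BV((0,L);\R^m)$ be the right-continuous representative of
\[
 \psi(s):=\fint_{(0,L)^{d-1}}w(s,y)\dd y.
\]
The measure $L^{d-1}D\psi$ is the image of $Dw\,e_1$, restricted to $\operatorname{int}B$, under $(s,y)\mapsto s$. Let $\ell_\Lambda$ be the piecewise affine interpolant of $\psi$ at the nodes of $\Lambda$. We regard $\psi$ and $\ell_\Lambda$ also as functions of $x$. Let $\Pi_\Lambda w$ be the continuous $\Tcal_\Lambda$-piecewise affine function whose value at a vertex $a$ is
\[
 \psi(a)\quad\text{if }a\in B_0,\qquad\qquad\fint_{B(a,1)}w\dd x\quad\text{otherwise}.
\]
Then $\Pi_\Lambda w=\ell_\Lambda$ on $B_0$, so it is affine on each rectangle. Moreover,
\begin{equation}\label{eq:core}
 \int_{B_0}|\nabla\Pi_\Lambda w|\dd x\le L^{d-1}|D\psi|((0,L))\le|Dw|(\operatorname{int}B).
\end{equation}
By this and the Poincar\'e inequality, every nodal value is within $C_L|Dw|(B^+)$ of the mean of $w$ on $B^+$, and
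\begin{equation}\label{eq:blockL1}
 \int_B|w-\Pi_\Lambda w|\dd x\le C_L|Dw|(B^+).
\end{equation}
We collect the errors due to the transition layer and to the dependence of $w$ on $y$ in
\begin{align*}
 G(w):=\max_\Lambda\Biggl[\,&\sum_{\tau\in\Tcal_\Lambda,\ \tau\not\subset B_0}\Bigl(\int_\tau|\nabla\Pi_\Lambda w|\dd x+\int_{\partial\tau}|w-\Pi_\Lambda w|\dd\Hcal^{d-1}\Bigr)\\
 &+\sum_{\tau\in\Tcal_\Lambda,\ \tau\subset B_0}\int_{\partial\tau}|w-\psi|\dd\Hcal^{d-1}\Biggr].
\end{align*}
These errors are small on average over the position of the block.

\begin{lemma}\label{lem:block}
Let $U$ be a ball, $w\in\BV(U;\R^m)$ and $b\in\R^m$. Put $V:=|Dw|(U)$, $T:=\bigl|Dw-b\otimes e_1|Dw|\bigr|(U)$, $Z:=\{z:z+\overline{B^+}\subset U\}$ and $w_z:=w(z+\cdot)$. Then
\[
 L^{-d}\int_ZG(w_z)\dd z\le C_\Pcal\Bigl(\frac VL+LT\Bigr).
\]
\end{lemma}

\begin{proof}
Use the precise representative of $w$, and let $\psi_z$ be the profile of $w_z$. By Fubini's theorem, for almost every $z$ the traces of $w_z$ on all possible facets agree $\Hcal^{d-1}$-almost everywhere with its pointwise values. Likewise, for each fixed $s$ the formula defining $\psi_z(s)$ holds for almost every $z$. By~\eqref{eq:transl}, for $x=(s,y)$ and $x'=(s',y')$ in $B^+$,
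\begin{equation}\label{eq:twopoint}
 \int_Z|w_z(x)-w_z(x')|\dd z\le|s-s'|V+CLT.
\end{equation}
In particular $\int_Z|w_z(x)-\psi_z(s)|\dd z\le CLT$ for $x\in B_0$. As $\Lambda$ varies, at most $C_\Pcal L^d$ different simplices occur in $B_0$. Together they contribute at most $C_\Pcal L^{d+1}T$ to $\int_ZG(w_z)\dd z$.

At most $C_\Pcal L^{d-1}$ other simplices $\tau$ occur. Let $x=(s,y)\in\tau$ and let $a$ be a vertex of $\tau$. The value $\Pi_\Lambda w_z(a)$ does not depend on $\Lambda$ and is an average of values $w_z(s',y')$ with $|s-s'|\le2$. Hence~\eqref{eq:twopoint} gives
\[
 \int_Z|w_z(x)-\Pi_\Lambda w_z(a)|\dd z\le2V+CLT.
\]
This controls $w_z-\Pi_\Lambda w_z$ on $\partial\tau$. It also controls the differences of the nodal values, and so the gradient on $\tau$, up to a factor $C_\Pcal$. These simplices therefore contribute at most $C_\Pcal L^{d-1}(V+LT)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
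In Steps 1--3 the family $\Pcal$ and the layerings are arbitrary, since we shall use these steps again for Theorem~\ref{thm:simplex}. The parameters are chosen in the order $\Pcal$, $L$, $\eta\in(0,1)$, $h=2^{-j}$.

\proofstep{Step 1. Placing the blocks.}
Apply Lemma~\ref{lem:local} and choose rotations $O_i$ with $O_ie_1=n_i$. For fixed $i$ put
\[
 w(x):=h^{d-1}w_i(hO_ix),\qquad x\in U:=h^{-1}O_i^TU_i.
\]
This rescaling preserves total variations and trace errors, and divides $\Lrm^1$-norms by $h$. Lemma~\ref{lem:block} applies with $b=b_i$, $V=V_i$ and $T=T_i$. By Chebyshev's inequality, at least two thirds of all $\zeta\in[0,L)^d$ satisfy
\begin{equation}\label{eq:zeta}
 \sum_{z\in(\zeta+L\Z^d)\cap Z}G(w_z)\le3C_\Pcal(V_i/L+LT_i).
\end{equation}
Fix such a $\zeta=\zeta_i$, and call the cubes $hO_i(z+B)$ with $z\in(\zeta_i+L\Z^d)\cap Z$ \term{blocks}. They do not overlap, and they cover all points of $U_i$ at distance more than $CLh$ from $\partial U_i$. The sum over $i$ of the right-hand sides of~\eqref{eq:zeta} is at most
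\[
 \beta:=3C_\Pcal\bigl((|D^su|(\Omega)+1)/L+L\eta\bigr).
\]

\proofstep{Step 2. The triangulation and the function.}
Let $h$ be small. Start from the triangulation of Lemma~\ref{lem:whitney}, and insert $hO_i(\zeta_i+\Kcal)$ around each $U_i$ by Lemma~\ref{lem:insert}. In each block choose a layering $\Lambda$ and replace the Kuhn triangulation by the image of $\Tcal_\Lambda$. The two agree on the boundary of the block, so we obtain a triangulation $\Tcal$ of $\Omega$.

We can arrange that $|Du|(\partial\tau)=0$ for all $\tau\in\Tcal$. Indeed, $|Du|$ vanishes on $\Hcal^{d-1}$-null sets, so it charges only countably many hyperplanes, and it suffices that no vertex lies on one of them. Every vertex is rational or lies in the translate by $hO_i\zeta_i$ of a countable set independent of $\zeta_i$. So we choose the origin at the outset such that these hyperplanes miss $\mathbb{Q}^d$, and we exclude a null set of $\zeta_i$.

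On a block define $v$ by
\[
 v(x):=A_ix+h^{1-d}(\Pi_\Lambda w_z)(h^{-1}O_i^Tx-z).
\]
At each vertex $a$ that is not interior to a block put
\[
 v(a):=\fint_{B(a,r_a)}u\dd x,\qquad r_a:=\min\{h,\tfrac1{10}\dist(a,\partial\Omega)\}.
\]
The two definitions agree on the boundaries of the blocks, because $r_a=h$ there and averages over balls reproduce affine functions. They determine a continuous $\Tcal$-piecewise affine function $v$.

\proofstep{Step 3. Estimates.}
For a simplex $\tau$ not contained in a block, let $\tau^+$ be the open ball about one of its vertices with radius $\diam\tau+\max_ar_a$, the maximum being over the vertices of $\tau$. This radius is comparable to $\diam\tau$ and to $\min\{h,\dist(\tau,\partial\Omega)\}$, and is at most $\frac14\dist(\tau,\partial\Omega)$. As these simplices have aspect ratio at most $C$, a volume comparison shows that the balls $\tau^+$ have overlap at most $C$. By the Poincar\'e inequality, the nodal values on $\tau$ are within $C(\diam\tau)^{1-d}|Du|(\tau^+)$ of the mean of $u$ on $\tau^+$. Together with the trace inequality on $\tau$ this gives
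\begin{equation}\label{eq:outside}
 \frac1{\diam\tau}\int_\tau|u-v|\dd x+\int_\tau|\nabla v|\dd x+\int_{\partial\tau}|u-v|\dd\Hcal^{d-1}\le C|Du|(\tau^+).
\end{equation}
All the balls $\tau^+$ lie within distance $CLh$ of $\Omega\setminus\bigcup U_i$. By~\eqref{eq:local}, $\sum_\tau|Du|(\tau^+)\le C\eta$ for small $h$.

Combining this with~\eqref{eq:local}, \eqref{eq:core}, \eqref{eq:blockL1} and~\eqref{eq:zeta}, we find that $v\in\Wrm^{1,1}(\Omega;\R^m)$ and
\begin{equation}\label{eq:bulk}
 \|u-v\|_{\Lrm^1}\le C_Lh\bigl(|Du|(\Omega)+1\bigr),\qquad
 \int_\Omega|\nabla v-\nabla u|\dd x\le|D^su|(\Omega)+\beta+C\eta.
\end{equation}
Let $\Rcal$ be either $\Tcal$ itself, or the mesh obtained from $\Tcal$ by merging the $d!$ simplices of each rectangle. In both cases
\begin{equation}\label{eq:trace}
 \Ecal(u,v;\Rcal)\le\sum_{\text{blocks}}\ \sum_{R\subset B_0}\int_{\partial R}|\psi-\ell_\Lambda|\dd\Hcal^{d-1}+\beta+C\eta,
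\end{equation}
where each inner sum is written in the coordinates of the reference block. We can make $\beta+C\eta$ arbitrarily small by taking $L$ large and then $\eta$ small. In view of~\eqref{eq:strong}, the estimates~\eqref{eq:bulk} then give (iii) for small $h$.

By~\eqref{eq:outside}, the function $|u-v|/\dist(\cdot,\partial\Omega)$ is integrable on $\Omega$. With $\chi_k:=\min\{1,(k\dist(\cdot,\partial\Omega)-1)_+\}$, the product rule now shows that $\chi_k(u-v)\to u-v$ in the $\BV$-norm. This proves (v).

\proofstep{Step 4. Rectangles.}
Let $\Pcal$ consist of the partition into $M$ equal intervals, and merge the simplices of each rectangle. Then (ii) holds. The simplices of $\Tcal_\Lambda$ lie in unit cubes and have vertices in $\frac1{2M}\Z\times\frac12\Z^{d-1}$. Their aspect ratios are thus at most $CM$ by~\eqref{eq:lattice}, and (i) follows.

For an interval $I=[a,b]$ of the layering,
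\begin{equation}\label{eq:half}
 \fint_I|\psi-\ell_\Lambda|\dd s\le\tfrac12|D\psi|((a,b]).
\end{equation}
Indeed, for a unit step at relative position $t\in(0,1]$ the left-hand side is $\frac12(t^2+(1-t)^2)$, and the general case follows by superposition. On the two facets of $I\times q$ orthogonal to $e_1$ we have $\psi=\ell_\Lambda$. Each of the other $2(d-1)$ facets contributes $\int_I|\psi-\ell_\Lambda|\dd s$, and $|I|=1/M$. Hence the inner sum in~\eqref{eq:trace} is at most
\[
 \frac{d-1}{M}L^{d-1}|D\psi|((0,L))\le\frac{d-1}{M}|Dw_z|(\operatorname{int}B).
\]
The total over all blocks is at most $\frac{d-1}M\sum_iV_i\le\frac{d-1}{M}(|D^su|(\Omega)+\eta)$, which gives (iv).

\proofstep{Step 5. Polyhedra.}
Let $\Omega$ be a Lipschitz polyhedron. Freudenthal's subdivision~\cite{Fre} of a fixed triangulation of $\overline\Omega$ gives, for all small $h$, a finite triangulation with diameters at most $h$ and inradii at least $h/\kappa(\Omega)$. Use it in place of the one from Lemma~\ref{lem:whitney}. Extend $u$ to $\R^d$ with $|Du|(\partial\Omega)=0$, see~\cite[Proposition~3.21]{AFP}, and take $r_a:=h$ for all $a$. The balls $\tau^+$ lie within distance $CLh$ of $\overline\Omega\setminus\bigcup U_i$, a closed set of $|Du|$-measure less than $\eta$. So~\eqref{eq:outside}--\eqref{eq:trace} and Step~4 remain valid, with constants depending also on $\Omega$.
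\end{proof}

\begin{remark}\label{rem:face}
For $d=2$ the mesh is face-to-face. For $d\ge3$ a facet of a rectangle may be shared among several simplices. To avoid this, take the open faces of the rectangles as the strata in $B_0$ and keep all of them during coning. The cells are then rectangles, simplices and iterated pyramids over faces of rectangles, and they meet face-to-face. Since $\ell_\Lambda$ is affine on each rectangle, the nodal values extend affinely to every cell, and all estimates hold as before. For $d=3$ this gives a conforming mesh of boxes, pyramids and tetrahedra.
\end{remark}

\section{Proof of Theorems~\ref{thm:aspect} and~\ref{thm:simplex}}

We begin with the upper bound, for which the constant $\frac12$ in~\eqref{eq:half} has to be improved to $\frac14$ by a choice of layers. For a measure $\mu$ on the line and $I=[a,b]$ put
\[
 e(\mu,I):=\fint_I\Bigl|\mu((a,s])-\frac{s-a}{b-a}\,\mu((a,b])\Bigr|\dd s.
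\]
This is a seminorm in $\mu$, and $e(\mu,I)\le\frac12|\mu|((a,b])$ as in~\eqref{eq:half}. For a unit mass at the midpoint of $I$ its value is $\frac14$.

\begin{lemma}\label{lem:1d}
For $\delta\in(0,\frac12)$ there is a finite family $\Pcal$ of partitions of $[0,1]$ into intervals of length at most $\delta$ with the following property. For every finite positive measure $\mu$ on $[0,1]$ some $P\in\Pcal$ satisfies
\[
 \sum_{I\in P}e(\mu,I)\le\bigl(\tfrac14+\delta\bigr)\mu([0,1])+\mu([0,\delta]\cup[1-\delta,1]).
\]
\end{lemma}

\begin{proof}
\proofstep{Step 1.}
Let $\mu$ have no atoms, and let $\varphi$ be its distribution function. Call a closed interval \term{good} if $e(\mu,I)\le\frac14\mu(I)$. We claim that $\mu$-almost every $x$ lies in arbitrarily short good intervals.

At $\mu$-almost every $x$, either $\varphi$ has a finite positive derivative or $\mu([x-r,x+r])/r\to\infty$ as $r\to0$. In the first case all short intervals centred at $x$ are good. For the second, note that an interval is good if its two halves $I_1,I_2$ have equal mass, since then $e(\mu,I)=\frac12(e(\mu,I_1)+e(\mu,I_2))$. Suppose that no interval containing $x$ of length less than some small $r_0$ has this property. These intervals form a connected family, so the same half, say the right one, is always the heavier. Then
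\[
 \mu([x-r,x])<\mu([x,x+r])<\tfrac12\mu([x,x+2r])\qquad\text{for }2r<r_0.
\]
Iteration shows that $\mu([x-r,x+r])/r$ is bounded, a contradiction. The claim follows.

For $\mu$-almost every $x$, all non-degenerate intervals containing $x$ have positive mass. Also, $\varphi$ maps $\mu$ to Lebesgue measure on its range. We can therefore apply Vitali's covering theorem to the images $\varphi(I)$ of good intervals. It gives finitely many disjoint good intervals that carry all but an arbitrarily small part of $\mu$. They can be taken arbitrarily short and disjoint from a given finite set.

\proofstep{Step 2.}
Let $\mu$ be a probability measure on $[0,1]$. Write its restriction to $(0,1)$ as $\mu_0+\mu_1+\mu_2$, where $\mu_0$ has no atoms, $\mu_1$ consists of finitely many atoms, and $\mu_2$ has mass less than $\delta/2$. Choose disjoint intervals in $(0,1)$ of length less than $\delta$ which are good for $\mu_0$, avoid the atoms of $\mu_1$, and carry all but $\delta/2$ of $\mu_0$. Add very short intervals centred at the atoms of $\mu_1$, and complete to a partition $P$ with lengths less than $\delta$. Then $\sum_{I\in P}e(\mu_0+\mu_1,I)\le\frac14+\frac\delta4$, and this sum is continuous under small movements of the nodes. We may thus arrange that no interior node is an atom of $\mu$ and that
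\[
 \sum_{I\in P,\ I\subset(0,1)}e(\mu,I)<\tfrac14+\delta.
\]
For this $P$ the left-hand side is weakly* continuous at $\mu$ among probability measures on $[0,1]$. By compactness, finitely many partitions serve for all of them. The first and last intervals contribute at most $\mu([0,\delta]\cup[1-\delta,1])$, and the lemma follows by homogeneity.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:simplex}]
Carry out Steps 1--3 of the proof of Theorem~\ref{thm:main} with the family $\Pcal$ of Lemma~\ref{lem:1d} and with $\Rcal=\Tcal$. In Step~1 we require in addition that the first coordinate $\zeta^1$ of $\zeta$ satisfies
\begin{equation}\label{eq:nearint}
 |Dw|\bigl(\{(s,y)\in U:\dist(s-\zeta^1,\Z)\le\delta\}\bigr)\le6\delta V_i.
\end{equation}
The left-hand side has mean $2\delta V_i$, so this too holds for at least two thirds of all $\zeta$.

Consider a rectangle $I\times q$. The interior facets of its Kuhn simplices fill the images of the sections $\{x_i=x_j\}$ of the unit cube, and each is counted twice. The $d-1$ sections $\{x_1=x_j\}$ have images of area $\sqrt{1+|I|^2}$. The other sections, and the facets of the rectangle parallel to $e_1$, have area at most $\sqrt2|I|$. On each of these sets $s$ is uniformly distributed in $I$. Therefore
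\[
 \sum_{\tau\subset I\times q}\int_{\partial\tau}|\psi-\ell_\Lambda|\dd\Hcal^{d-1}\le\bigl(2(d-1)+C\delta\bigr)\,e(D\psi,I).
\]
In a given block let $\mu$ be the image of $|Dw_z|$, restricted to $\operatorname{int}B$, under $(s,y)\mapsto s$. Then
\[
 |L^{d-1}D\psi-b_i\mu|((0,L))\le\bigl|Dw_z-b_i\otimes e_1|Dw_z|\bigr|(\operatorname{int}B).
\]
Choose the layering by applying Lemma~\ref{lem:1d} to the restriction of $\mu$ to each $(k,k+1]$. There are fewer than $L^{d-1}$ cubes $q$, so~\eqref{eq:trace} and~\eqref{eq:nearint} give
\[
 \Ecal(u,v;\Tcal)\le\bigl(2(d-1)+C\delta\bigr)\sum_i\Bigl(\bigl(\tfrac14+7\delta\bigr)V_i+T_i\Bigr)+\beta+C\eta.
\]
Choosing $\delta$, $L$, $\eta$, $h$ in this order, we obtain a sequence which satisfies~\eqref{eq:strong} and (v), and whose trace errors have upper limit at most $\frac{d-1}2|D^su|(\Omega)$.
\end{proof}

Both lower bounds reduce to a model situation. Let $Q:=(-\frac12,\frac12)^d$, let $H$ be the indicator function of $\{s>0\}$, and put $g(t):=\dist(t,\{0,1\})$. A \term{model sequence} consists of scalar functions $u_k\in\BV(Q)$ and $v_k\in\Wrm^{1,1}(Q)$, and countable families $\Rcal_k$ of non-overlapping cells in $Q$ on which $v_k$ is affine, such that
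\begin{equation}\label{eq:model}
 v_k\to H\text{ strictly},\qquad\|g\circ u_k\|_{\BV(Q)}\to0,\qquad\int_{Q\setminus\bigcup\Rcal_k}|\nabla v_k|\dd x\to0.
\end{equation}

\begin{lemma}\label{lem:blowup}
Consider a class of cells that is invariant under similarities. Suppose that every model sequence with cells in this class satisfies $\liminf_k\Ecal(u_k,v_k;\Rcal_k)\ge c$. Then every sequence admissible for $u\in\BV(\Omega;\R^m)$ with cells in this class satisfies $\liminf_k\Ecal(u,v_k;\Rcal_k)\ge c\,|D^ju|(\Omega)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that the lower limit is a finite limit and that the measures
\[
 \sigma_k(A):=\sum_{R\in\Rcal_k}\int_{A\cap\partial R}|u-v_k|\dd\Hcal^{d-1}
\]
converge weakly* in $\Omega$ to some $\sigma$. It suffices to prove that $\theta:=\mathrm{d}\sigma/\mathrm{d}|Du|\ge c$ at $|Du|$-almost every point $x_0$ of the jump set $J_u$.

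Fix a Borel choice of the one-sided limits and normal $(u^+,u^-,\nu)$. Put $j:=u^+(x_0)-u^-(x_0)$ and $Q_r:=x_0+rOQ$, where $O$ is a rotation with $Oe_1=\nu(x_0)$. By the rectifiability of $J_u$ and the Besicovitch differentiation theorem, we may assume that
\[
 r^{1-d}|Du|(Q_r)\to|j|,\qquad r^{1-d}|Du|(Q_r\setminus J_u)\to0,\qquad r^{1-d}\sigma(Q_r)\to\theta(x_0)|j|,
\]
and that $u^\pm$ are approximately continuous at $x_0$ with respect to $|D^ju|$.

Let $\Xi(\xi):=(\xi-u^-(x_0))\cdot j/|j|^2$ and $u^r(x):=\Xi(u(x_0+rOx))$, and define $v_k^r$ in the same way. Then $u^r\to H$ in $\Lrm^1(Q)$. The function $f:=g\circ\Xi\circ u$ satisfies $|Df|\le|Du|/|j|$. On $J_u$ the density of $|Df|$ with respect to $|Du|$ is
\[
 \frac{|g(\Xi(u^+))-g(\Xi(u^-))|}{|u^+-u^-|},
\]
which is bounded and has approximate limit $0$ at $x_0$. Hence $|Df|(Q_r)=o(r^{d-1})$, and $\|g\circ u^r\|_{\BV(Q)}\to0$.

For all but countably many small $r$ we have $(\sigma+|Du|)(\partial Q_r)=0$. For such $r$, $\sigma_k(Q_r)\to\sigma(Q_r)$ and, by strict convergence, $|Dv_k|(Q_r)\to|Du|(Q_r)$. Take a sequence of such $r\to0$, and let $k=k(r)\to\infty$ sufficiently fast. Then $v_k^r\to H$ in $\Lrm^1(Q)$ and $\limsup|Dv_k^r|(Q)\le1$, so the convergence is strict. Moreover, the diameters of the rescaled cells tend to $0$. Those contained in $Q$ thus eventually cover almost all of any compact subset of $Q$, and strict convergence gives the last condition in~\eqref{eq:model}. We have obtained a model sequence. Its trace errors are at most $r^{1-d}\sigma_k(Q_r)/|j|$, which tends to $\theta(x_0)$. Hence $\theta(x_0)\ge c$.
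\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aspect}]
Consider a model sequence and drop the index $k$. Let $R$ be a cell with inradius $\rho$ and diameter at most $M\rho$, on which $\nabla v=\xi\ne0$. Put $f:=g\circ u$ and let $c$ be the mean of $f$ on $R$. The trace and Poincar\'e inequalities on convex sets give
\[
 \int_{\partial R}|f-c|\dd\Hcal^{d-1}\le C(d,M)|Df|(\operatorname{int}R).
\]
Every hyperplane section of $R$ has area at most $d|R|/(2\rho)$, because $R$ contains a double cone over it of total height at least $2\rho$. The set $\{t\in\R:|g(t)-c|<\kappa\}$ has measure at most $8\kappa$. Taking $\kappa:=\rho|\xi|/(8d)$, we see that $|g(v)-c|\ge\kappa$ on at least half of $R$. Now integrate along parallel lines orthogonal to $\xi$, on each of which $v|_R$ is constant:
\[
 \frac{\rho|\xi||R|}{16d}\le\int_R|g(v)-c|\dd x\le\frac{M\rho}{2}\int_{\partial R}|g(v)-c|\dd\Hcal^{d-1}.
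\]
Since $|u-v|\ge|g(v)-c|-|f-c|$ on $\partial R$, summation yields
\[
 \Ecal(u,v;\Rcal)\ge\frac1{8dM}\int_{\bigcup\Rcal}|\nabla v|\dd x-C(d,M)|Df|(Q).
\]
By~\eqref{eq:model} the right-hand side tends to $1/(8dM)$, and Lemma~\ref{lem:blowup} applies.
\end{proof}

For simplices of arbitrary shape there is no uniform trace inequality, and we use an exact identity instead. Let $\pi(s,y):=y$. If $v$ is a scalar affine function on a simplex $\tau$ and $y\in\pi\tau$, let $v^-(y)$ and $v^+(y)$ be its values at the ends of the chord $\tau\cap\pi^{-1}(y)$ with least and greatest $s$, respectively. We refer to the direction $e_1$ as vertical.

\begin{lemma}\label{lem:identity}
Every $d$-simplex $\tau$ has a longest vertical chord $[p,q]$, with lower end $p$, such that for all scalar affine $v$ and all $\Gamma\in\Crm^1(\R)$,
\[
 \int_{\pi\tau}\Bigl(\Gamma(v^+)+\frac{v^+-v(q)}{d-1}\Gamma'(v^+)\Bigr)\dd y
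 =\int_{\pi\tau}\Bigl(\Gamma(v^-)+\frac{v^--v(p)}{d-1}\Gamma'(v^-)\Bigr)\dd y.
\]
\end{lemma}

\begin{proof}
Let $a_i$ be the vertices, $\lambda_i$ the barycentric coordinates and $c_i:=\partial_s\lambda_i$. Then $\sum c_i=0$ and $\sum c_ia_i=e_1$. Put
\[
 l:=\Bigl(\sum_{c_i>0}c_i\Bigr)^{-1},\qquad p:=l\sum_{c_i<0}|c_i|a_i,\qquad q:=l\sum_{c_i>0}c_ia_i.
\]
Then $p,q\in\tau$ and $q-p=le_1$. No vertical chord is longer, since $\sum_{c_i>0}\lambda_i$ takes values in $[0,1]$ on $\tau$ and has vertical derivative $1/l$. The point $p$ lies on every lower facet $\{\lambda_i=0\}$, $c_i>0$, the point $q$ lies on every upper facet, and both lie on every vertical facet. With $y_0:=\pi p=\pi q$, each affine piece of $v^-$ therefore has the value $v(p)$ at $y_0$, and each affine piece of $v^+$ has the value $v(q)$ there. So, almost everywhere,
\[
 (y-y_0)\cdot\nabla v^-=v^--v(p),\qquad(y-y_0)\cdot\nabla v^+=v^+-v(q).
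\]
The difference of the two integrands is thus the divergence of the Lipschitz field
\[
 \frac{\Gamma(v^+)-\Gamma(v^-)}{d-1}\,(y-y_0).
\]
Let $F$ be a facet of $\pi\tau$. The face $\tau\cap\pi^{-1}F$ of $\tau$ has dimension $d-2$ or $d-1$. In the first case it projects injectively, so $v^+=v^-$ on $F$. In the second it is a vertical facet, so $y_0\in F$. In both cases the normal component of the field vanishes on $F$, and the divergence theorem gives the identity.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:simplex}]
By Lemma~\ref{lem:blowup} it suffices to consider a model sequence with simplicial cells. Fix $\delta\in(0,\frac14)$.

\proofstep{Step 1. Negligible sets.}
Let $E_k$ be the set of $y\in\pi Q$ with $\operatorname{ess\,sup}_sg(u_k(s,y))>\delta$. By slicing, $\delta|E_k|\le\|g\circ u_k\|_{\BV(Q)}\to0$. On non-vertical facets, the traces of $u_k$ are one-sided limits of its vertical slices for almost every $y$; see~\cite[Section~3.11]{AFP}. Hence, for $\tau\in\Rcal_k$,
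\begin{equation}\label{eq:cost}
 \int_{\partial\tau}|u_k-v_k|\dd\Hcal^{d-1}\ge c(\tau):=\int_{\pi\tau\setminus E_k}\Bigl((g(v_k^+)-\delta)_++(g(v_k^-)-\delta)_+\Bigr)\dd y.
\end{equation}
The trace operator is continuous for strict convergence, so $v_k(\frac12,\cdot)\to1$ and $v_k(-\frac12,\cdot)\to0$ in $\Lrm^1(\pi Q)$. Integrating along the vertical lines over $\pi Q\setminus E_k$ the derivative of $v_k$ truncated to $[0,1]$, we get
\[
 \liminf_{k\to\infty}\int_{Q\setminus N_k}|\partial_sv_k|\dd x\ge1,\qquad\text{where }N_k:=(Q\cap\pi^{-1}E_k)\cup\{v_k\notin[0,1]\}.
\]
Let $\mu_k:=|\partial_sv_k|\Lcal^d$. Since $|Dv_k|(Q)\to1$, it follows that
\begin{equation}\label{eq:negl}
 \mu_k(Q)\to1,\qquad\mu_k(N_k)\to0.
\end{equation}

\proofstep{Step 2. A calibration.}
Define
\[
 \gamma(t):=(\min\{t,1-t\}-2\delta)_+,\qquad
 \Gamma(t):=\frac{2(d-1)}{1+2\delta}\int_0^t\gamma,\qquad
 \Phi(t):=\Gamma(t)+\frac{2t-1}{1+2\delta}\gamma(t).
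\]
The function $\Phi$ is Lipschitz, say with constant $K$, and is constant on each component of $\R\setminus(2\delta,1-2\delta)$. We have $\Gamma'\ge0$ and
\[
 \Phi-\gamma=\Gamma+\frac{t-1-\delta}{d-1}\Gamma',\qquad\Phi+\gamma=\Gamma+\frac{t+\delta}{d-1}\Gamma'.
\]
If $v$ is affine on $\tau$ with $v(p)\ge-\delta$ and $v(q)\le1+\delta$, then Lemma~\ref{lem:identity} gives $\int_{\pi\tau}(\Phi-\gamma)(v^+)\dd y\le\int_{\pi\tau}(\Phi+\gamma)(v^-)\dd y$. In other words,
\begin{equation}\label{eq:calib}
 \int_\tau\partial_s\Phi(v)\dd x=\int_{\pi\tau}\bigl(\Phi(v^+)-\Phi(v^-)\bigr)\dd y\le\int_{\pi\tau}\bigl(\gamma(v^+)+\gamma(v^-)\bigr)\dd y.
\end{equation}

\proofstep{Step 3. The estimate on one simplex.}
Put $\eta:=\delta/(K+1)$ and fix $\kappa\in(0,1)$. We claim that every $\tau\in\Rcal_k$ satisfies
\begin{equation}\label{eq:onesimplex}
 \int_\tau\partial_s\Phi(v_k)\dd x\le c(\tau)+\frac{d^2\kappa}{\eta}\mu_k(\tau)+C(d,\delta,\kappa)\,\mu_k(\tau\cap N_k).
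\end{equation}
Write $v=v_k$ and $\omega:=|v(q)-v(p)|$, and distinguish three cases.

Suppose first that $v(p)<-\delta$. The homothety with centre $p$ and ratio $\delta/(1+\delta)$ maps $\tau\cap\{0\le v\le1\}$ into $\tau\cap\{v<0\}$. As $\partial_sv$ is constant on $\tau$, the left-hand side of~\eqref{eq:onesimplex} is at most $K(1+1/\delta)^d\mu_k(\tau\cap N_k)$. The same argument with centre $q$ applies if $v(q)>1+\delta$.

Suppose next that $\omega<\eta$, so that $|v^+-v^-|<\eta$ on $\pi\tau$. Wherever $\Phi(v^+)\ne\Phi(v^-)$, the value $v^+$ is within $\eta$ of $(2\delta,1-2\delta)$, and therefore
\[
 g(v^+)-\delta\ge\delta-\eta=K\eta\ge|\Phi(v^+)-\Phi(v^-)|.
\]
Hence the left-hand side of~\eqref{eq:onesimplex} is at most $c(\tau)+K\mu_k(\tau\cap N_k)$.

In the remaining case $\omega\ge\eta$ and~\eqref{eq:calib} holds. Since $\gamma\le(g-\delta)_+$ and $\gamma\le\frac12$, the left-hand side of~\eqref{eq:onesimplex} is at most $c(\tau)+|E_k\cap\pi\tau|$. The function $|v^+-v^-|$ is proportional to the chord length, so it is concave on $\pi\tau$, and it equals $\omega$ at $y_0=\pi p$. Consequently $\mu_k(\tau)\ge\omega|\pi\tau|/d$, and $|v^+-v^-|\ge\kappa\omega$ on $y_0+(1-\kappa)(\pi\tau-y_0)$. The complement of this set in $\pi\tau$ has measure at most $d\kappa|\pi\tau|$. Thus
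\[
 |E_k\cap\pi\tau|\le\frac{d^2\kappa}{\eta}\mu_k(\tau)+\frac1{\kappa\eta}\mu_k(\tau\cap N_k),
\]
and~\eqref{eq:onesimplex} is proved.

\proofstep{Step 4. Conclusion.}
By the convergence of the traces, $\int_Q\partial_s\Phi(v_k)\dd x\to\Phi(1)-\Phi(0)$. Sum~\eqref{eq:onesimplex} over $\Rcal_k$ and use~\eqref{eq:model}, \eqref{eq:cost} and~\eqref{eq:negl} to get
\[
 \liminf_{k\to\infty}\Ecal(u_k,v_k;\Rcal_k)+\frac{d^2\kappa}{\eta}\ge\Phi(1)-\Phi(0)=\frac{2(d-1)}{1+2\delta}\Bigl(\frac12-2\delta\Bigr)^2.
\]
Letting $\kappa\to0$ and then $\delta\to0$ gives the lower bound $\frac{d-1}2$.
\end{proof}

\begin{remark}
The lower bound needs the diameters to tend to zero. Let $u(s,y)=yH(s,y)$ on $(-1,1)\times(0,1)$. Put $v:=\frac12(y+s/\delta)$ on the triangle with vertices $(0,0)$ and $(\pm\delta,1)$, and $v:=u$ elsewhere, and triangulate the complement. Then $v\to u$ area-strictly as $\delta\to0$, and the trace error is $O(\delta)$.
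\end{remark}

\section{An example with Cantor part}\label{sec:cantor}

Let $\Omega=(-1,2)\times(0,1)$, and for $f\in\Crm^1([0,1])$ put $u_f(s,y):=\psi_C(s-f(y))$. At corresponding points, the blow-ups of $u_f$ are those of $u_0$ composed with a linear map, up to normalisation. As they depend on one variable only, they agree up to rotation and scaling. The following result therefore shows that blow-up profiles do not even decide whether $S(u)$ vanishes.

\begin{proposition}
We have $S(u_0)>0$, but $S(u_f)=0$ for some $f$ of arbitrarily small $\Crm^1$-norm.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:easy}. For the second we bend the level lines so that $u_f$ is almost affine along the diagonals of a grid.

\proofstep{Step 1. The function $f$.}
Let $\chi\colon[0,1]\to[0,1]$ be increasing with $\psi_C(\chi(r))=r$. On $[0,1]$ we have $s/2\le\psi_C(s)\le(1+s)/2$, so $\theta(r):=2r-\frac12-\chi(r)$ satisfies $|\theta|\le\frac12$. Extend $\theta$ to an even $2$-periodic function. Let $\theta_j$ be smooth, even and $2$-periodic, with $|\theta_j|\le\frac12$ and $\theta_j\to\theta$ in $\Lrm^1(0,1)$. Put
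\[
 f:=\sum_jf_j,\qquad f_j(y):=3^{-k_j}\theta_j(2^{k_j}y).
\]
Let $F_j$ be the piecewise affine interpolant of $\sum_{i<j}f_i$ on the grid $2^{-k_j}\Z$. Once $f_1,\dots,f_{j-1}$ are fixed, the interpolation error is $O(4^{-k_j})$. So if the integers $k_j$ increase fast enough, then $\|f\|_{\Crm^1}$ is as small as we wish, and
\[
 \|f-f_j-F_j\|_\infty=o(3^{-k_j}),\qquad\|f'-F_j'\|_\infty\to0.
\]

\proofstep{Step 2. The approximation.}
Write $k=k_j$, $\rho=3^{-k}$ and $t=s-F_j(y)$. Enlarge each of the $2^k$ intervals $[a,a+\rho]$ of the $k$-th stage of the Cantor set to $I_a:=[a-\frac\rho2,a+\frac{3\rho}2]$. These intervals do not overlap. Let $\ell$ be continuous, affine on each $I_a$, and equal to $\psi_C$ outside their interiors. Put $v_j:=\ell(t)$. Then $v_j\to u_f$ uniformly, and
\[
 |Dv_j|(\Omega)=\int_0^1\sqrt{1+(F_j')^2}\dd y\to\int_0^1\sqrt{1+(f')^2}\dd y=|Du_f|(\Omega).
\]
Cut $\Omega$ along the lines $y\in2^{-k}\Z$ and along the boundaries of the strips $\{t\in I_a\}$. Subdivide the regions outside the strips by $O(2^k)$ further polygonal lines, taken as convex combinations of their two bounding graphs, so that all the resulting quadrilaterals have diameter $O(2^{-k})$. Cut each quadrilateral along a diagonal. In the strip $\{t\in I_a\}$ choose the diagonals that form the zigzag
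\[
 t=a+\rho\bigl(2r-\tfrac12\bigr),\qquad r:=\dist(2^ky,2\Z).
\]
The function $v_j$ is affine on each triangle, so we have an admissible sequence.

\proofstep{Step 3. The trace error.}
The function $\psi_C$ is H\"older continuous with exponent $\alpha=\log2/\log3$, and $\rho^\alpha=2^{-k}$. Thus, uniformly on $\Omega$,
\[
 u_f=\psi_C\bigl(t-\rho\theta_j(r)\bigr)+o(2^{-k}).
\]
Where $t$ is not interior to any $I_a$, the first term equals $v_j$. All edges together have length $O(2^k)$, so the edges in this region contribute $o(1)$. Inside the strips $|u_f-v_j|=O(2^{-k})$. The edges there on which $y$ is constant have total length $O(4^k\rho)$ and contribute $O((2/3)^k)$. Finally, on a zigzag,
\[
 v_j=\psi_C(a)+2^{-k}r=\psi_C(a+\rho\chi(r))=\psi_C\bigl(t-\rho\theta(r)\bigr).
\]
Each of the $2^k$ zigzags is a graph of bounded slope over the $y$-axis, and so contributes at most
\[
 C2^{-k}\int_0^1|\theta_j-\theta|^\alpha\dd r+o(2^{-k})=o(2^{-k}).
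\]
The total trace error therefore tends to zero.
\end{proof}

\end{document}
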